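\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nh}{\nabla_h}
\newcommand{\dv}{\operatorname{div}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global Low Mach Number Limit of the Compressible Primitive Equations: Large Ill-prepared Data, Gravity and Optimal Rates}
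\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional compressible primitive equations in a periodic layer, with or without gravity. The initial data are of arbitrary size and may carry acoustic waves of order one. We prove that strong solutions exist for all time once the Mach number $\eps$ is small, and that their incompressible part converges to the solution of the limiting primitive equations at the rate $\mathcal O(\eps)$, uniformly in time. For well-prepared data the rate is $\mathcal O(\eps^2)$. Both rates are optimal. These results hold for any viscosities $\mu,\lambda$, provided the limiting solution is global. We show that it is global for all data when $16-12\sqrt2<\lambda/\mu<16+12\sqrt2$, and for any given datum when $\lambda$ is large.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The compressible primitive equations}

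In the compressible primitive equations, a standard model of large-scale atmospheric motion \cite{LTW,ENS}, hydrostatic balance takes the place of the vertical momentum equation. We consider them in the layer $\Omega=\T^2\times(0,1)$, $\T^2=\mathbb R^2/\mathbb Z^2$, with the Mach and Froude numbers both of order $\eps$:
\begin{equation}\label{CPE}\tag{CPE}
\begin{cases}
\dt\rho+\dv(\rho v)+\dz(\rho w)=0,\\
\rho(\dt v+v\cdot\nh v+w\dz v)+\eps^{-2}\nh P(\rho)=Lv,\\
\dz P(\rho)+g\rho=0,\\
\dz v|_{z=0,1}=0,\quad w|_{z=0,1}=0,
\end{cases}
\qquad L=\mu\Delta_h+\lambda\nh\dv+\partial_{zz}.
\end{equation}
Here $\rho$ is the density, $v\in\mathbb R^2$ and $w\in\mathbb R$ are the horizontal and vertical velocities, and the subscript $h$ refers to $x=(x_1,x_2)\in\T^2$. We assume throughout that
\[
\mu>0,\qquad \mu+\lambda>0,\qquad g\ge0,\qquad P\in C^\infty(0,\infty),\qquad P'>0 .
\]
We fix an equilibrium, that is, a positive solution $\rho_0=\rho_0(z)$ of $\dz P(\rho_0)+g\rho_0=0$ on $[0,1]$. The expected limit as $\eps\to0^+$ is
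\begin{equation}\label{PE}\tag{PE}
\begin{cases}
\dv(\rho_0V)+\dz(\rho_0W)=0,\\
\rho_0(\dt V+V\cdot\nh V+W\dz V+\nh\Pi)=LV,\\
\dz\Pi=0,\qquad \int_{\T^2}\Pi\,dx=0,\\
\dz V|_{z=0,1}=0,\quad W|_{z=0,1}=0 .
\end{cases}
\end{equation}
For $g=0$ the profile $\rho_0$ is constant and these are the incompressible primitive equations. For $g>0$ they are their anelastic version.

Local strong solutions of \eqref{CPE} were constructed by Liu and Titi \cite{LT21}. Global strong solutions are known near equilibrium \cite{HIRZ}, and for large data when there is one horizontal variable and no gravity \cite{HJMZ}. The work closest to this paper is that of Liu and Titi \cite{LT20}. They take $g=0$, $P=\rho^\gamma$ and $\frac13<\lambda/\mu<4$. Their data are well prepared: in $H^2$, the density is within $\mathcal O(\eps^2)$ of $\rho_0$, and the velocity is within $\mathcal O(\eps)$ of an $H^3$ datum for \eqref{PE}. They obtain global solutions and convergence at the rate $\mathcal O(\eps)$. Ill-prepared data were treated in \cite{LT23} without gravity, and by Mu \cite{Mu} with gravity and rotation, under an upper bound on the stratification. Both results concern a finite time interval, and neither gives a rate for ill-prepared data. Weak solutions are considered in \cite{GNT}.

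For the Euler and Navier--Stokes equations the subject goes back to Klainerman and Majda \cite{KM}. On the torus, acoustic waves do not disperse; see Schochet \cite{Sch} and Lions and Masmoudi \cite{LM}. Danchin \cite{Dan} showed that, for the periodic Navier--Stokes equations, global regularity of the limit flow passes to slightly compressible flows with ill-prepared data.

Global regularity for the incompressible primitive equations with the Laplacian as viscous operator is due to Cao and Titi \cite{CT}. The term $\lambda\nh\dv V$ interferes with their $L^p$ estimate, and this is the origin of the condition $\lambda<4\mu$ in \cite{LT20}. Gravity adds a second obstacle, because the pressure then contains a viscous term of top order. It is remarked in \cite{Mu}, without proof, that global regularity should persist under some constraints on the viscosities.

In this paper we remove the assumption of well-prepared data from the global theory, include gravity with no bound on the stratification, widen the range of viscosities, and find the optimal rates.

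\subsection{The low Mach number limit and the main theorems}

Let $\mathfrak h$ be the enthalpy, $\mathfrak h'(\rho)=P'(\rho)/\rho$. By hydrostatic balance we may write
\begin{equation}\label{ansatz}
\mathfrak h(\rho)=\mathfrak h(\rho_0)+\eps\,\xi(x,t).
\end{equation}
A bound on $\xi$ thus means $\rho-\rho_0=\mathcal O(\eps)$. The continuity equation determines $w$, so the initial data are $(\xi_{in},v_{in})$. Put
\[
m_0=\int_0^1\rho_0\,dz,\qquad \av f=\frac1{m_0}\int_0^1\rho_0f\,dz,\qquad
\cQ f=\nh\Delta_h^{-1}\dv\av f+\int_{\T^2}\av f\,dx,\qquad \cP=I-\cQ .
\]
These are orthogonal projections in $L^2(\Omega;\rho_0\,dxdz)$. The acoustic part $\cQ f$ is curl free and independent of $z$. The range of $\cP$ consists of the fields with $\dv\av f=0$ and $\int_\Omega\rho_0f=0$.

With $\Lambda=(1-\Delta_h)^{1/2}$, we use the norms
\[
\|f\|_\ell=\|\Lambda^\ell f\|_{L^2(\Omega)},\qquad
\|f\|_{\ell,i}=\|\Lambda^\ell f\|_{H^i(\Omega)},\qquad
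\|f\|_{X^\ell}=\sup_t\|f\|_\ell+\Bigl(\int\|f\|_{\ell,1}^2\,dt\Bigr)^{1/2}.
\]
The space with norm $\|\cdot\|_{\ell,i}$ is denoted by $H^{\ell,i}$. A strong solution satisfies $\xi\in C_tH^k(\T^2)$ and $v\in C_tH^{k-1,1}\cap L^2_tH^{k-1,2}$ on compact time intervals, and similarly for $V$. Constants may depend on $\mu,\lambda,P,\rho_0,k$ unless we say otherwise. The exponent $\sigma>0$ below depends on nothing else.

\begin{theorem}[Global regularity of the limit system]\label{thm:pe}
Let $k\ge1$ be an integer, and let $V_{in}=\cP V_{in}$ satisfy $\|V_{in}\|_{k-1,1}\le M$. Then \eqref{PE} has a unique maximal strong solution, defined on $[0,T^*)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $16-12\sqrt2<\lambda/\mu<16+12\sqrt2$;
\item[(b)] $\lambda\ge\lambda_*$, a threshold depending only on $\mu$, $\rho_0$ and $\|V_{in}\|_{H^1}$;
\item[(c)] $\sup_{t<T^*}\|V(t)\|_{H^1}\le M$.
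\end{enumerate}
Then $T^*=\infty$ and
\begin{equation}\label{pe-bound}
\sup_{t\ge0}e^{2\sigma t}\|V\|_{k-1,1}^2+\int_0^\infty e^{2\sigma t}\|V\|_{k-1,2}^2\,dt\le C(M).
\end{equation}
Conversely, if $T^*=\infty$, then (c) holds for some $M$.
\end{theorem}

\begin{theorem}[Low Mach number limit]\label{thm:main}
Let $s\ge1$ be an integer. Put $k=s+1$ if $g=0$, and $k=s+2$ if $g>0$. For every $M\ge1$ there are $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let the data satisfy
\begin{equation}\label{data}
\|\xi_{in}\|_k+\|v_{in}\|_{k-1,1}\le M,\qquad \int_\Omega(\rho_{in}-\rho_0)=0,\qquad \int_\Omega\rho_{in}v_{in}=0 .
\end{equation}
Let $V$ solve \eqref{PE} with $V_{in}=\cP v_{in}$, and assume (a), (b) or (c). Then:
\begin{enumerate}
\item[(i)] System \eqref{CPE} has a unique global strong solution, and
\[
\sup_{t\ge0}e^{2\sigma t}\bigl(\|\xi\|_k^2+\|v\|_{k-1,1}^2\bigr)+\int_0^\infty e^{2\sigma t}\|v\|_{k-1,2}^2\,dt\le C .
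\]
\item[(ii)] The incompressible part converges strongly and the acoustic part weakly:
\[
\|\cP v-V\|_{X^s}+\sup_{t\ge0}\Bigl\|\int_0^t\cQ v\,dt'\Bigr\|_k\le C\eps .
\]
\item[(iii)] If $\delta=\|\xi_{in}\|_s+\|\cQ v_{in}\|_s$ denotes the initial size of the acoustic waves, then
\[
\sup_{t\ge0}\bigl(\|\xi\|_s+\|v-V\|_{s-1,1}\bigr)\le C(\delta+\eps),\qquad
\|\cP v-V\|_{X^{s-1}}\le C\eps(\delta+\eps).
\]
\end{enumerate}
\end{theorem}

The rates for $\cP v$ cannot be improved, for any $g$, $P$, $\mu$, $\lambda$.

\begin{proposition}\label{prop:sharp}
There is $c>0$ such that, for all small $\eps$ and all $\delta\in[\eps,1]$, the solution with $\xi_{in}=0$ and $v_{in}=(\delta\sin2\pi x_1,\sin2\pi x_1)$ is global and satisfies $\sup_t\|\cP v-V\|_{L^2}\ge c\,\eps\delta$.
\end{proposition}

\begin{remark}
We have $H^k(\Omega)\subset H^{k-1,1}$, and no compatibility condition at the boundary is needed. In particular, $H^2$ data suffice when $g=0$. The two normalizations in \eqref{data} only select the equilibrium with the right mass and the Galilean frame. Data of the kind considered in \cite{LT20} have $\delta=\mathcal O(\eps)$, so by (iii) their incompressible part converges at the rate $\eps^2$ when $V$ starts from $\cP v_{in}$. Our norms are anisotropic, whereas \cite{LT20} measures $v-V$ in the full $H^2$ norm.
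\end{remark}

\begin{remark}\label{rem:open}
We do not prove that \eqref{PE} is globally regular for all data and all viscosities. Note that $16-12\sqrt2\approx-0.97$ and $16+12\sqrt2\approx32.97$. By Cialdea and Maz'ya \cite{CM}, (a) is exactly the range in which $\mu\Delta_h+\lambda\nh\dv$ is $L^p$-dissipative for some $p>3$. This question about \eqref{PE} is the only obstacle to an unconditional Theorem \ref{thm:main}: some hypothesis such as (c) is necessary for (i), see Remark \ref{rem:nec}.
\end{remark}

The proof uses the fact that the acoustic waves are independent of $z$. As a result, one norm of $\dz v$ controls all the others through estimates of two-dimensional type, however large the waves are. Moreover, $\dz v=\dz\cP v$, and the waves act on $\cP v$ only through terms that are time derivatives multiplied by $\eps$, up to small errors. So $\dz v$ stays close to $\dz V$, and a continuity argument closes. For \eqref{PE} with gravity, we estimate the pressure by a Fourier transform in time.

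Section \ref{sec:prelim} contains the reformulation of \eqref{CPE} and the local theory, and Section \ref{sec:apriori} the uniform estimates. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:limit}. Theorem \ref{thm:pe} is proved in Section \ref{sec:pe}, which does not depend on Section \ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and inequalities}

We write $|\cdot|_\ell$ for the norm of $H^\ell(\T^2)$, $(\cdot,\cdot)_\ell$ for the inner product of $\|\cdot\|_\ell$, and $\nabla=(\nh,\dz)$. For functions independent of $z$, $\|f\|_\ell=|f|_\ell$. We set $\nu=1/\rho_0$ and $\beta=\mu+\lambda$. We also set $\chi=0$ if $g=0$ and $\chi=1$ if $g>0$, so that $s=k-1-\chi$.

We use the standard two-dimensional estimates (see \cite[Chapters 2 and 3]{BCD})
\begin{align}
|f\phi|_\ell&\le C|f|_{\ell_1}|\phi|_{\ell_2}
&&\text{if }\ell\le\min(\ell_1,\ell_2),\ \ell_1+\ell_2\ge0,\ \ell<\ell_1+\ell_2-1,\label{prod}\\
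|f\phi|_\ell&\le C\bigl(|f|_{\frac12}|\phi|_{\ell+\frac12}+|f|_{\ell+\frac12}|\phi|_{\frac12}\bigr)
&&\text{if }\ell\ge0,\label{tame}\\
|(b\cdot\nh\eta,\eta)_j|&\le C|b|_{\max(j,3)}|\eta|_j^2
&&\text{if }j=0,1,2,\dots\label{comm}
\end{align}
We also use $\sup_z|f|_\ell\le C(\|f\|_\ell+\|\dz f\|_\ell)$ and the interpolation inequality $\|f\|_{\ell+1/2}^2\le\|f\|_\ell\|f\|_{\ell+1}$, which holds for $\|\cdot\|_{\ell,1}$ as well. The form associated with $-L$ is
\[
A(f,\phi)=\int_\Omega\bigl(A_h(f,\phi)+\dz f\cdot\dz\phi\bigr),\qquad
A_h(f,\phi)=\mu\nh f:\nh\phi+\lambda\dv f\,\dv\phi .
\]
It is coercive, since $\int_{\T^2}A_h(f,f)\,dx\ge\min(\mu,\beta)|\nh f|_0^2$. The projections $\cP$ and $\cQ$ commute with $\Lambda$ and are bounded on each $H^{\ell,i}$.

\subsection{Reformulation}

By \eqref{ansatz}, $\rho=R(z,\eps\xi)$, where $R(z,\theta)=\mathfrak h^{-1}(\mathfrak h(\rho_0(z))+\theta)$ is smooth for small $|\theta|$. Put
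\[
R'=\partial_\theta R>0,\qquad m(\theta)=\int_0^1R(z,\theta)\,dz,\qquad c_0^2=m_0/m'(0).
\]
Until Section \ref{sec:pe}, $k\ge2+\chi$ and $\eps\|\xi\|_k$ is below a fixed small constant. Every smooth function of $\eps\xi$ is then uniformly bounded in $H^k(\T^2)$, and so is a multiplier of $H^\ell(\T^2)$ for $0\le\ell\le k$.

The continuity equation reads $\eps R'(\dt\xi+v\cdot\nh\xi)+R\dv v+\dz(\rho w)=0$, where $R,R',m'$ are evaluated at $\theta=\eps\xi$. Define
\[
b=\frac1{m'}\int_0^1R'v\,dz,\qquad d=\int_0^1\alpha(z,\eps\xi)\dv v\,dz,\qquad
\alpha(z,\theta)=\frac1\theta\Bigl(\frac{R(z,\theta)}{m'(\theta)}-\frac{\rho_0(z)}{m'(0)}\Bigr).
\]
Integration over $(0,1)$ gives the first equation in \eqref{sys} below. Integration over $(0,z)$ then gives
\[
\rho w=-\int_0^z\Bigl(\eps R'(v-b)\cdot\nh\xi+R\dv v-\frac{R'}{m'}\int_0^1R\dv v\,dz''\Bigr)dz' .
\]
Hence $w=\cW[v]+\eps w_1$, with
\begin{align*}
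\cW[f]&=-\nu\int_0^z\bigl(\rho_0\dv f-c_0^2R'(z',0)\dv\av f\bigr)dz',\\
w_1&=\int_0^1\bigl(\mathcal K_1\,\xi\dv v(z')+\mathcal K_2\,\nh\xi\cdot v(z')\bigr)dz' .
\end{align*}
The kernels $\mathcal K_i(z,z',\eps\xi)$ are smooth in the last variable, uniformly in $z,z'$. Note that $\cW[f]$ vanishes at $z=0,1$, that $\sup_z|\cW[f]|_\ell\le C\|f\|_{\ell+1}$, and that $W=\cW[V]$ in \eqref{PE}. Let
\[
N(f,\phi)=f\cdot\nh\phi+\cW[f]\dz\phi,\qquad r=(\rho^{-1}-\nu)Lv-\eps w_1\dz v .
\]
Then \eqref{CPE} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\dt\xi+\eps^{-1}c_0^2\dv\av v=-b\cdot\nh\xi-\xi d,\\
\dt v+\eps^{-1}\nh\xi-\nu Lv=-N(v,v)+r,\qquad \dz v|_{z=0,1}=0 .
\end{cases}
\end{equation}
For data in the range of $\cP$, \eqref{PE} is equivalent to $\dt V=\cP(\nu LV-N(V,V))$.

Mass and momentum are conserved. So \eqref{data} implies $\int_{\T^2}(m(\eps\xi)-m_0)=0$ and $\int_\Omega\rho v=0$ at all times. Since $m'>0$, Poincar\'e's inequality gives
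\begin{equation}\label{poinc}
\|\xi\|_0\le C\|\nh\xi\|_0,\qquad \|v\|_0\le C\|\nabla v\|_0 .
\end{equation}

\begin{lemma}\label{lem:nonlin}
For every $j\ge0$,
\begin{align}
\|N(f,f)\|_0&\le C\bigl(\|f\|_{\frac12}+\|\dz f\|_{\frac12}\bigr)\|f\|_{\frac32},\label{N1}\\
\|N(f,\phi)\|_j&\le C\bigl(\|f\|_{\frac12,1}\|\phi\|_{j+\frac12,1}+\|f\|_{j+\frac12,1}\|\phi\|_{\frac12,1}\bigr).\label{N2}
\end{align}
For integers $0\le j\le k$,
\begin{gather}
\|N(f,\phi)\|_{j-1}\le C\|\phi\|_{k,1}\|f\|_j,\qquad
\|N(\phi,f)\|_j\le C\|\phi\|_{k,1}\|f\|_{j,1},\label{N3}\\
|(b\cdot\nh\eta+\eta d,\eta)_j|\le C\|v\|_{\max(j,2)+1}\|\eta\|_j^2,\label{transp}
\end{gather}
where $\eta$ is independent of $z$. For integers $0\le j\le k-1$,
\begin{equation}\label{rest}
\|r\|_j\le C\eps\|\xi\|_{j+1}(1+\|v\|_k)\|v\|_{k-1,2}.
\end{equation}
\end{lemma}

\begin{proof}
We estimate each product at fixed $z$, and place one factor in $L^\infty_z$ and the other in $L^2_z$. For \eqref{N1} and \eqref{N2}, use \eqref{tame} with $f$ and $\cW[f]$ in $L^\infty_z$. For the first bound in \eqref{N3}, use \eqref{prod} with $\nh\phi\in L^\infty_zH^{k-1}$ and $\cW[f]\in L^\infty_zH^{j-1}$. For the second, use $\phi,\cW[\phi]\in L^\infty_zH^k$.

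Next, $\|d\|_\ell\le C\|v\|_{\ell+1}$ for $0\le\ell\le k$, and $\|b\|_\ell\le C\|v\|_\ell$ for $0\le\ell\le\max(k,3)$. Here we use that $b=\int_0^1v\,dz$ if $g=0$, and that $k\ge3$ if $g>0$. Now \eqref{comm} and \eqref{prod} give \eqref{transp}.

Finally, $H^{j+1}\cdot H^{k-1}\subset H^j$ and $H^j\cdot H^k\subset H^j$. Therefore
\[
\|(\rho^{-1}-\nu)Lv\|_j\le C\eps\|\xi\|_{j+1}\|Lv\|_{k-1},\qquad \sup_z|w_1|_j\le C\|\xi\|_{j+1}\|v\|_k,
\]
and \eqref{rest} follows because $\|\dz v\|_k\le C\|v\|_{k-1,2}$.
\end{proof}

\subsection{Local solutions}

\begin{lemma}\label{lem:local}
Given $M_1\ge1$, there is $\eps_1>0$ with the following property. If $\eps\le\eps_1$ and $\|\xi_{in}\|_k+\|v_{in}\|_{k-1,1}\le M_1$, then \eqref{sys} has a unique strong solution on an interval $[0,T]$, with $T=T(M_1,\eps)>0$.
\end{lemma}

\begin{proof}
Let $\mathbb X^j=C_tH^j\times(C_tH^{j-1,1}\cap L^2_tH^{j-1,2})$ on $[0,T]$, where $T\le1$. Take $(\xi^o,v^o)$ in the ball of radius $C_0M_1$ in $\mathbb X^k$, and solve, with the given data,
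\[
\dt\xi+b^o\cdot\nh\xi=-\eps^{-1}c_0^2\dv\av{v^o}-\xi^od^o,\qquad
\dt v-\nu Lv=-\eps^{-1}\nh\xi^o-N(v^o,v^o)+r^o .
\]
The first equation is a linear transport equation. Its velocity has norm at most $C_{M_1}T^{1/2}$ in $L^1_tH^{\max(k,3)}$, and its source has norm at most $C_{M_1,\eps}T^{1/2}$ in $L^1_tH^k$. In the second, $\nu L$ with the Neumann condition is self-adjoint in $L^2(\rho_0)$ and commutes with $\Lambda$, so it has maximal $L^2$ regularity. By \eqref{N2} and \eqref{rest}, the source has norm at most $C_{M_1}\eps+C_{M_1,\eps}T^{1/4}$ in $L^2_tH^{k-1,0}$. Hence the ball is preserved if we take $C_0$ large, then $\eps$ small, then $T$ small.

Let brackets denote the difference of a quantity evaluated at two inputs, and let $\Gamma^o$ be the sum of the two norms $\|v^o\|_{k-1,2}$. The same product estimates give
\begin{align*}
\|[b^o]\cdot\nh\xi\|_1+\|[\xi^od^o]\|_1&\le C_{M_1}\bigl(\|[v^o]\|_2+(1+\Gamma^o)\|[\xi^o]\|_1\bigr),\\
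\|[N(v^o,v^o)]\|_0&\le C_{M_1}\|[v^o]\|_{\frac12,1},\\
\|[r^o]\|_0&\le C_{M_1}\eps\bigl(\|[v^o]\|_{0,2}+\Gamma^o\|[\xi^o]\|_1+\Gamma^o\|[v^o]\|_1\bigr).
\end{align*}
In the first line, $b^o$ depends on $\xi^o$ only when $g>0$, and then $\nh\xi\in H^2$. So the map has Lipschitz constant at most $C_{M_1}\eps+C_{M_1,\eps}T^{1/4}$ in $\mathbb X^1$, which we make less than $1$. The iterates converge, and the limit inherits their bounds. It solves the two linear problems above, so it belongs to $\mathbb X^k$. The difference estimate also gives uniqueness.
\end{proof}

\section{Estimates independent of $\eps$}\label{sec:apriori}

For a strong solution on $[0,T]$, let
\[
\cN(T)=\sup_{t\le T}e^{2\sigma t}\bigl(\|\xi\|_k^2+\|v\|_{k-1,1}^2\bigr)+\int_0^Te^{2\sigma t}\bigl(\|\xi\|_k^2+\|v\|_{k-1,2}^2\bigr)dt .
\]

\begin{proposition}\label{prop:apriori}
Let $\sigma\in(0,1)$ be small enough. Given $M$ and $B$, there is $K_0=K_0(M,B)\ge M^2$ with the following property. Suppose that \eqref{data} holds, and that for some $K$
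\[
\cN(T)\le K,\qquad \int_0^T\|\dz v\|_{\frac12}^4\,dt\le B .
\]
If $\eps\le\eps_2(K)$, then $\cN(T)\le K_0$.
\end{proposition}

In this section $C_K$ denotes constants that depend on $K$. The constants $c$ and $C$ do not. At top order in $\xi$, the energy identities are justified as usual by mollifying in $x$ and using Friedrichs' commutator lemma.

\subsection{Horizontal and vertical derivatives}

\begin{lemma}\label{lem:lin}
Let $j\ge1$, let $\eta$ be independent of $z$, and suppose that
\[
\dt\eta+\eps^{-1}c_0^2\dv\av\psi=G,\qquad \dt\psi+\eps^{-1}\nh\eta-\nu L\psi=F,\qquad \dz\psi|_{z=0,1}=0 .
\]
There is a quadratic form $\cE_j$, equivalent to $\|\eta\|_j^2+\|\psi\|_{j-1,1}^2$ and independent of $\eps$, such that
\[
\ddt\cE_j+c\|\psi\|_{j-1,2}^2\le C\Bigl(|(G,\eta)_j|+\|F\|_{j-1}^2+\Bigl|\int_\Omega\rho_0\psi\Bigr|^2\Bigr).
\]
If $\eta=G=0$, the same holds when a term $\nh\Pi(x,t)$ is added to the second equation.
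\end{lemma}

\begin{proof}
Take the $(\cdot,\cdot)_j$ product of the equations with $m'(0)\eta$ and $\rho_0\psi$. The singular terms cancel because $m'(0)c_0^2=m_0$, and we obtain
\[
\frac12\ddt\bigl(m'(0)\|\eta\|_j^2+\|\sqrt{\rho_0}\psi\|_j^2\bigr)+c\|\nabla\psi\|_j^2\le m'(0)|(G,\eta)_j|+C\|F\|_{j-1}\|\psi\|_{j+1}.
\]
Next take the $(\cdot,\cdot)_{j-1}$ product of the second equation with $-\partial_{zz}\psi$. Terms independent of $z$ drop out by the boundary condition, so
\[
\ddt\|\dz\psi\|_{j-1}^2+c\|\partial_{zz}\psi\|_{j-1}^2\le C\bigl(\|\psi\|_{j+1}^2+\|F\|_{j-1}^2\bigr).
\]
Add a small multiple of this inequality to the first, and use Young's and Poincar\'e's inequalities. If $\eta=G=0$, then $\dv\av\psi=0$, and $\nh\Pi$ drops out of both identities.
\end{proof}

\subsection{Dissipation of the density}

Write $q=\cQ v$ and $G=-b\cdot\nh\xi-\xi d$. Then
\begin{equation}\label{acoustic}
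\dt\xi+\eps^{-1}c_0^2\dv q=G,\qquad \dt q+\eps^{-1}\nh\xi=\cQ\bigl(\nu Lv-N(v,v)+r\bigr).
\end{equation}
If $\cN(T)\le K$, then \eqref{prod}, \eqref{N2} and \eqref{rest} give
\begin{equation}\label{rhs}
\|G\|_{k-1}+\|\nu Lv-N(v,v)+r\|_{k-1}\le C_K\|v\|_{k-1,2}.
\end{equation}
The next lemma uses the cross term of Matsumura and Nishida \cite{MN}.

\begin{lemma}\label{lem:cross}
Assume \eqref{data} and $\cN(T)\le K$. For $0\le j\le k-1$, the quantity $I_j=\eps(\nh\xi,q)_j$ satisfies
\[
\ddt I_j+c\|\xi\|_{j+1}^2\le C\|q\|_{j+1}^2+C_K\eps^2\|v\|_{k-1,2}^2,\qquad |I_j|\le\eps\|\xi\|_{j+1}\|q\|_j .
\]
\end{lemma}

\begin{proof}
By \eqref{acoustic},
\[
\ddt I_j+\|\nh\xi\|_j^2=c_0^2\|\dv q\|_j^2-\eps(G,\dv q)_j+\eps\bigl(\nh\xi,\cQ(\nu Lv-N(v,v)+r)\bigr)_j .
\]
Now use \eqref{rhs}, Young's inequality and \eqref{poinc}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

Multiply the inequality of Lemma \ref{lem:cross} by $e^{2\sigma t}$ and integrate. The terms containing $I_j$ or $\eps^2$ are bounded by $C_K\eps$. Hence, for $\eps\le\eps_2(K)$, $t\le T$ and $0\le j\le k-1$,
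\begin{equation}\label{xi-diss}
\int_0^te^{2\sigma t'}\|\xi\|_{j+1}^2\,dt'\le C\int_0^te^{2\sigma t'}\|v\|_{j+1}^2\,dt'+1 .
\end{equation}
By \eqref{rest}, we may also assume that $\int_0^Te^{2\sigma t}\|r\|_{k-1}^2\,dt\le1$. From now on $K$ does not appear.

\emph{Step 1: the basic energy.} Let $\Phi(\theta)=\int_0^\theta\theta'm'(\theta')\,d\theta'$. Since $\dt m(\eps\xi)+\dv\int_0^1\rho v\,dz=0$, testing the momentum equation with $v$ gives
\[
\ddt\Bigl(\frac12\int_\Omega\rho|v|^2+\eps^{-2}\int_{\T^2}\Phi(\eps\xi)\Bigr)+A(v,v)=0 .
\]
The energy is equivalent to $\|v\|_0^2+\|\xi\|_0^2$. Multiply by $e^{2\sigma t}$ and integrate. By \eqref{poinc} and \eqref{xi-diss} with $j=0$, the term produced by the weight is absorbed if $\sigma$ is small. Thus
\begin{equation}\label{level0}
\sup_{t\le T}e^{2\sigma t}\bigl(\|\xi\|_0^2+\|v\|_0^2\bigr)+\int_0^Te^{2\sigma t}\bigl(\|\xi\|_1^2+\|v\|_{0,1}^2\bigr)dt\le C(M).
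\end{equation}
We now apply Lemma \ref{lem:lin} to $(\xi,v)$, and prove for $j=1,\dots,k$ that
\begin{equation}\label{levelj}
\sup_{t\le T}e^{2\sigma t}\cE_j+\int_0^Te^{2\sigma t}\bigl(\|\xi\|_{\min(j+1,k)}^2+\|v\|_{j-1,2}^2\bigr)dt\le C(M,B).
\end{equation}
At each level, the integrals of $e^{2\sigma t}\cE_j$ and $e^{2\sigma t}\|v\|_0^2$ are bounded by the previous level.

\emph{Step 2: $j=1$.} Let $\Theta=\|\xi\|_{1/2}+\|v\|_{1/2}+\|\dz v\|_{1/2}$. By \eqref{level0}, interpolation and the hypothesis, $\int_0^T\Theta^4dt\le C(M,B)$. By \eqref{tame} and \eqref{N1},
\[
\|G\|_0+\|N(v,v)\|_0\le C\Theta\bigl(\|\xi\|_{\frac32}+\|v\|_{\frac32}\bigr)\le C\Theta\,\cE_1^{1/4}\bigl(\|\xi\|_2+\|v\|_2\bigr)^{1/2}.
\]
Also $|(G,\xi)_1|\le\|G\|_0\|\xi\|_2$. Hence, for any $\delta'>0$,
\[
\ddt\cE_1+c\|v\|_{0,2}^2\le\delta'\bigl(\|\xi\|_2^2+\|v\|_2^2\bigr)+C_{\delta'}\Theta^4\cE_1+C\|r\|_0^2+C\|v\|_0^2 .
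\]
Multiply by $e^{2\sigma t}$ and integrate. For small $\delta'$, the first term on the right is absorbed by \eqref{xi-diss} with $j=1$. Gr\"onwall's inequality and \eqref{xi-diss} then give \eqref{levelj}.

\emph{Step 3: $2\le j\le k$.} By \eqref{transp} and \eqref{N2},
\[
|(G,\xi)_j|\le C\|v\|_{j+1}\|\xi\|_j^2,\qquad
\|N(v,v)\|_{j-1}^2\le C\|v\|_{\frac12,1}^2\|v\|_{j-1,1}\|v\|_{j,1}.
\]
Young's inequality yields
\[
\ddt\cE_j+c\|v\|_{j-1,2}^2\le C\bigl(\|\xi\|_j^2+\|v\|_{\frac12,1}^4\bigr)\cE_j+C\|r\|_{j-1}^2+C\|v\|_0^2 .
\]
The coefficient of $\cE_j$ has integral at most $C(M,B)$, by \eqref{levelj} at the levels $j-1$ and $1$. Gr\"onwall's inequality and \eqref{xi-diss} give \eqref{levelj}. The case $j=k$ is the proposition. \qed

\section{The low Mach number limit}\label{sec:limit}

In this section the hypotheses of Theorem \ref{thm:main} hold, so $V$ satisfies \eqref{pe-bound}. We write
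\[
u=\cP v,\qquad q=\cQ v,\qquad \Gamma=\|v\|_{k-1,2}+\|V\|_{k-1,2}.
\]

\subsection{The incompressible part}

\begin{proposition}\label{prop:slow}
Suppose that $\cN(T)\le K$ and that $\eps$ is small in terms of $K$. Then, on $[0,T]$ and for $0\le j\le s$,
\[
\|u-V\|_{X^j}\le C_K\,\eps\Bigl(\sup_{t\le T}\|\xi\|_{j+1}+\chi\|\xi\|_{L^2(0,T;H^{j+2})}\Bigr),
\]
where $C_K$ depends only on $K$ and $M$.
\end{proposition}

\begin{proof}
We remove the oscillating terms with a corrector, in the spirit of Schochet \cite{Sch}.

\emph{The equation for $u$.} For a curl-free field $\phi$ independent of $z$, we have $L\phi=\beta\Delta_h\phi$ and $\cW[\phi]=a(z)\dv\phi$. Here
\[
a(z)=\nu\int_0^z\bigl(c_0^2R'(z',0)-\rho_0\bigr)dz',\qquad a(0)=a(1)=0 .
\]
Define
\[
\cB(\phi,f)=\phi\cdot\nh f+f\cdot\nh\phi+a\,(\dv\phi)\,\dz f,\qquad \cC\phi=\beta\cP(\nu\Delta_h\phi).
\]
If $g=0$, then $a=0$ and $\cC=0$. Since $N(q,q)=\nh|q|^2/2$ is annihilated by $\cP$, \eqref{sys} gives
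\begin{equation}\label{u-eq}
\dt u=\cP\bigl(\nu Lu-N(u,u)\bigr)-\cP\cB(q,u)+\cC q+\cP r .
\end{equation}
By \eqref{rhs}, $\|\dt u\|_{k-1}\le C_K\Gamma$. For $0\le j\le k-1$, \eqref{prod} gives
\begin{equation}\label{Best}
\begin{aligned}
\|\cB(\phi,f)\|_{\ell-1}&\le C\|\phi\|_{\ell+1}\|f\|_{k-1,1}\qquad(\ell=j,\ j+1),\\
\|\cB(\phi,f)\|_{j,1}&\le C\|\phi\|_{j+2}\|f\|_{k-1,2},\\
|(\rho_0\cB(\phi,f),e)_j|&\le C\|\phi\|_{j+2}\|f\|_{k-1}\|e\|_{j,1}.
\end{aligned}
\end{equation}
In the last line we integrated the term containing $\dz f$ by parts. There is no boundary term because $a(0)=a(1)=0$.

\emph{The corrector.} Let
\[
n=\frac{m(\eps\xi)-m_0}{\eps m_0},\qquad J=\frac1{m_0}\int_0^1(\rho-\rho_0)v\,dz .
\]
Then $\eps\dt n+\dv(\av v+J)=0$, and both $n$ and $\av v+J$ have mean zero. Therefore
\begin{equation}\label{q-id}
q=\eps\dt y+q_1,\qquad y=-\nh\Delta_h^{-1}n,\qquad q_1=-\cQ J .
\end{equation}
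For $0\le\ell\le k$ we have
\begin{equation}\label{yq}
\|y\|_{\ell+1}\le C\|\xi\|_\ell,\qquad \|q_1\|_\ell\le C\eps\|\xi\|_\ell\|v\|_k .
\end{equation}
Set $\zeta=\cP\cB(y,u)-\cC y$ and $e=u-V+\eps\zeta$. Then $e=\cP e$ and $e(0)=\eps\zeta(0)$. By \eqref{Best} and \eqref{yq},
\begin{equation}\label{zeta}
\|\zeta\|_j\le C_K\|\xi\|_{j+1},\qquad \|\zeta\|_{j,1}\le C_K\bigl(\Gamma\|\xi\|_{j+1}+\chi\|\xi\|_{j+2}\bigr).
\end{equation}
By \eqref{u-eq} and \eqref{q-id}, the terms linear in $q$ cancel in the equation for $e$:
\begin{align*}
\dt e&=\cP\bigl(\nu L(u-V)-N(u-V,u)-N(V,u-V)\bigr)+f_1,\\
f_1&=\eps\cP\cB(y,\dt u)-\cP\cB(q_1,u)+\cC q_1+\cP r .
\end{align*}

\emph{The energy estimate.} Take the $(\cdot,\cdot)_j$ product with $\rho_0e$. This is legitimate because $e\in L^2_tH^{j,1}$ and, by the bounds that follow, $\dt e$ lies in the dual space. The viscous term contributes
\[
A\bigl(\Lambda^j(e-\eps\zeta),\Lambda^je\bigr)\ge c\|e\|_{j,1}^2-C\eps^2\|\zeta\|_{j,1}^2 ,
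\]
where we used Poincar\'e's inequality. By \eqref{N3}, the two terms containing $N$ are bounded by
\[
C\Gamma\bigl(\|e-\eps\zeta\|_j\|e\|_{j,1}+\|e-\eps\zeta\|_{j,1}\|e\|_j\bigr).
\]
By \eqref{Best}, \eqref{yq} and \eqref{rest}, we have $|(\rho_0f_1,e)_j|\le C_K\eps\Gamma\|\xi\|_{j+1}\|e\|_{j,1}$. With \eqref{zeta} and Young's inequality, we arrive at
\[
\ddt\|\sqrt{\rho_0}e\|_j^2+c\|e\|_{j,1}^2\le C_K\Gamma^2\|e\|_j^2+C_K\eps^2\bigl(\Gamma^2\|\xi\|_{j+1}^2+\chi\|\xi\|_{j+2}^2\bigr).
\]
Since $\int_0^T\Gamma^2dt\le C_K$, Gr\"onwall's inequality and \eqref{zeta} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Proof of (i) and (ii).} By \eqref{pe-bound}, $\int_0^\infty\|\dz V\|_{1/2}^4dt\le B_0=B_0(M)$. Put $B=8(B_0+1)$ and $K=2K_0(M,B)$. Then $\cN(0)\le M^2<K$.

Suppose that the solution exists on $[0,T]$ with $\cN(T)\le K$. As $\dz v=\dz u$, Proposition \ref{prop:slow} gives
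\[
\int_0^T\|\dz(v-V)\|_{\frac12}^4\,dt\le\sup_{t\le T}\|\dz(v-V)\|_1^2\int_0^T\|u-V\|_{0,1}^2\,dt\le C_K\eps^2 .
\]
Choose $\eps_0$ so small that the right side is at most $1$, and that Propositions \ref{prop:apriori} and \ref{prop:slow} apply, as well as Lemma \ref{lem:local} with $M_1=\sqrt{2K}$. Then $\int_0^T\|\dz v\|_{1/2}^4dt\le B$, and so $\cN(T)\le K/2$. The function $\cN$ is continuous, and Lemma \ref{lem:local} extends the solution by a fixed time as long as $\cN\le K$. Hence the solution is global and $\cN(\infty)\le K/2$. This is (i).

The first bound in (ii) is Proposition \ref{prop:slow} with $j=s$, since $s+1+\chi=k$. The second follows by integrating \eqref{q-id} in time and using \eqref{yq} and (i).

\emph{Proof of (iii).} Now constants depend on $M$, and $\int_0^\infty(\Gamma+\Gamma^2)\,dt\le C$. Applying $\dv\av{\cdot}$ to the equation for $\dt V$ gives
\[
\Pi=\frac{\beta}{m_0}\int_0^1\dv V\,dz-\Delta_h^{-1}\dv\dv\av{V\otimes V}.
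\]
The first term vanishes if $g=0$. Since $\|\dt V\|_{k-1}\le C\Gamma$, we obtain $\|\Pi\|_{s+1}\le C$ and $\|\dt\Pi\|_s\le C\Gamma$.

The pair $\eta=\xi-\eps\Pi$, $\psi=v-V$ satisfies the system of Lemma \ref{lem:lin}, with
\[
G=-b\cdot\nh\eta-\eta d-\eps(\dt\Pi+b\cdot\nh\Pi+\Pi d),\qquad F=-N(\psi,v)-N(V,\psi)+r .
\]
By Lemma \ref{lem:nonlin},
\begin{equation}\label{FG}
|(G,\eta)_s|\le C\Gamma\bigl(\|\eta\|_s^2+\eps^2\bigr),\qquad \|F\|_{s-1}\le C\Gamma\bigl(\|\psi\|_{s-1,1}+\eps\bigr).
\end{equation}
Moreover, $|\int_\Omega\rho_0\psi|=|\int_\Omega(\rho-\rho_0)v|\le C\eps\Gamma$. Hence
\[
\ddt\cE_s+c\|\psi\|_{s-1,2}^2\le C(\Gamma+\Gamma^2)(\cE_s+\eps^2).
\]
Since $\psi(0)=\cQ v_{in}$, Gr\"onwall's inequality gives
\begin{equation}\label{wp}
\sup_{t\ge0}\bigl(\|\xi\|_s^2+\|\psi\|_{s-1,1}^2\bigr)+\int_0^\infty\|\psi\|_{s-1,2}^2\,dt\le C(\delta+\eps)^2 .
\end{equation}
This is the first bound in (iii).

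As $q=\cQ\psi$, \eqref{wp} implies $|I_s|\le C\eps(\delta+\eps)$ and $\int_0^\infty\|q\|_{s+1}^2dt\le C(\delta+\eps)^2$. Lemma \ref{lem:cross} with $j=s$ then gives $\int_0^\infty\|\xi\|_{s+1}^2dt\le C(\delta+\eps)^2$. The second bound in (iii) now follows from Proposition \ref{prop:slow} with $j=s-1$. \qed

\begin{remark}
The formula for $w$ and (ii) give $\sup_t\|w-W-a\dv\cQ v\|_{s-1}\le C\eps$. Without gravity $a=0$, so $w$ converges strongly at the rate $\eps$ even for ill-prepared data.
\end{remark}

\begin{remark}\label{rem:nec}
Let data satisfy \eqref{data} along a sequence $\eps\to0$, with $\cP v_{in}=V_{in}$ fixed, and assume none of (a)--(c). The proof of (ii) still works on each interval $[0,T]$ with $T<T^*$, with constants depending on $T$. Hence $\|V(t)\|_{H^1}\le\liminf_{\eps\to0}\|\cP v(t)\|_{H^1}$ for $t<T^*$. So if the compressible solutions are global and uniformly bounded in $L^\infty_tH^1$, then (c) holds for some $M$.
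\end{remark}

\subsection{Proof of Proposition \ref{prop:sharp}}

Here $V_{in}=(0,\sin2\pi x_1)$. The limit solution is $V=(0,V_2(x_1,z,t))$, where $V_2$ solves the linear problem $\rho_0\dt V_2=(\mu\partial_1^2+\dz^2)V_2$. Thus $W=0$, $\Pi=0$, and (c) holds for all viscosities. We apply Theorem \ref{thm:main} with $s=2$. Since $\delta\ge\eps$, it gives $\|\xi\|_2\le C\delta$ and $\|u-V\|_1\le C\eps\delta$.

As $\Pi=0$, the right side of the equation for $q$ in \eqref{acoustic} equals $\cQ(\nu L\psi+F)$. By \eqref{FG} and \eqref{wp}, both right sides in \eqref{acoustic} have norm at most $C\delta$ in $L^2(0,1;H^1(\T^2))$. The free acoustic flow conserves $c_0^{-2}\|\xi\|_1^2+\|q\|_1^2$. Duhamel's formula and the bound on $\dt u$ therefore give, for $t\le1$,
\begin{equation}\label{short}
\bigl\|q(t)-\delta\cos(2\pi c_0t/\eps)\,q_*\bigr\|_1\le C\delta t^{1/2},\qquad \|u(t)-V_{in}\|_1\le Ct^{1/2},
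\end{equation}
where $q_*=(\sin2\pi x_1,0)$.

Let $\varphi=(0,\sin4\pi x_1)$. Then $\varphi=\cP\varphi$ and $(\rho_0\cC q,\varphi)_0=\beta(\Delta_hq,\varphi)_0=0$. By \eqref{u-eq}, \eqref{N3} and \eqref{rest},
\[
\ddt(\rho_0(u-V),\varphi)_0=-(\rho_0\cB(q,u),\varphi)_0+\mathcal O\bigl(\eps\delta(1+\Gamma)\bigr).
\]
We have $\cB(q_*,V_{in})=\pi\varphi$. Integrating by parts in $z$ gives $|(\rho_0\cB(\phi,f),\varphi)_0|\le C\|\phi\|_1\|f\|_1$. We now integrate up to $t_\eps=\eps/(4c_0)$ and use \eqref{short}:
\[
(\rho_0(u-V),\varphi)_0\big|_{t=t_\eps}=-\frac{m_0}{4c_0}\,\eps\delta+\mathcal O(\eps^{3/2}\delta).
\]
This proves the proposition. \qed

\section{Global regularity of the limit system}\label{sec:pe}

We now prove Theorem \ref{thm:pe}. Here $k\ge1$ and $D=\dv V$.

The operator $-\cP\nu L$ is the positive self-adjoint operator of the form $A$ on the range of $\cP$. It commutes with $\Lambda$, and its domain consists of the $H^2$ fields in that range with $\dz V|_{z=0,1}=0$. By \eqref{N2}, $N$ maps pairs in $L^4_tH^{k-1/2,1}$ boundedly into $L^2_tH^{k-1,0}$. Also $L^\infty_tH^{k-1,1}\cap L^2_tH^{k-1,2}\subset L^4_tH^{k-1/2,1}$. Maximal regularity and Picard iteration therefore give a unique maximal solution, which can be continued as long as the left side of \eqref{pe-bound} is finite. It remains to prove the a priori bound.

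\subsection*{Energy and vertical derivative}

The energy identity $\frac12\ddt\|\sqrt{\rho_0}V\|_0^2+A(V,V)=0$ and Poincar\'e's inequality give, for small $\sigma$,
\begin{equation}\label{pe-energy}
\sup_{t<T^*}e^{2\sigma t}\|V\|_0^2+\int_0^{T^*}e^{2\sigma t}\bigl(\|V\|_{0,1}^2+A(V,V)\bigr)dt\le C\|V_{in}\|_0^2 .
\end{equation}
Divide the momentum equation by $\rho_0$ and test it with $-\partial_{zz}V$. The horizontal viscosity produces $\int\nu A_h(\dz V,\dz V)+\int\nu'A_h(V,\dz V)$. We estimate the second integral by the Cauchy--Schwarz inequality for the nonnegative form $\int_{\T^2}A_h$. Since $\dz W=-D-\nu\rho_0'W$, we obtain
\begin{gather}
\ddt\|\dz V\|_0^2+c\,A(\dz V,\dz V)\le CA(V,V)+2S,\label{Vz}\\
S=\int_\Omega\Bigl(D|\dz V|^2-(\dz V\cdot\nh V)\cdot\dz V+\tfrac12\nu\rho_0'W|\dz V|^2\Bigr).\nonumber
\end{gather}
As $\dz V$ vanishes on the boundary, $A(\dz V,\dz V)\ge c\|\dz V\|_{H^1}^2$.

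\begin{lemma}\label{lem:crit}
If $\sup_{t<T^*}\|V\|_{L^p}\le M'$ for some $p\in(3,6]$, then $T^*=\infty$, and \eqref{pe-bound} holds with a constant depending on $M,M',p$.
\end{lemma}

\begin{proof}
Integrate the first two terms of $S$ by parts in $x$. In the third, use $\sup_z|W|_0\le C\|V\|_1$. Then
\[
|S|\le C\|V\|_{L^p}\|\dz V\|_0^{1-3/p}\|\dz V\|_{H^1}^{1+3/p}+C\|V\|_1\|\dz V\|_0\|\dz V\|_1 .
\]
By Young's inequality,
\[
\ddt\|\dz V\|_0^2+c\|\dz V\|_{H^1}^2\le CA(V,V)+C\bigl(\|V\|_{L^p}^{2p/(p-3)}+\|V\|_1^2\bigr)\|\dz V\|_0^2 .
\]
Both $\|\dz V\|_0^2$ and $\|V\|_1^2$ are integrable by \eqref{pe-energy}. So $\dz V$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, and hence $\int_0^{T^*}\|\dz V\|_{1/2}^4dt$ is bounded. Steps 2 and 3 in the proof of Proposition \ref{prop:apriori} now apply with $\xi=G=r=0$, by the last sentence of Lemma \ref{lem:lin}. They give \eqref{pe-bound}.
\end{proof}

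Lemma \ref{lem:crit} with $p=6$ settles case (c). For the converse statement, Lemma \ref{lem:lin} and \eqref{N2} give $\ddt\cE_1+c\|V\|_{0,2}^2\le C\cE_1\|V\|_{0,2}^2$. If $T^*=\infty$, then by \eqref{pe-energy} there is a time at which $\cE_1$ is small, and $\cE_1$ is nonincreasing from then on. So $V$ is bounded in $H^1$.

\subsection*{The pressure}

With gravity, $\Pi$ contains the top-order term $\beta m_0^{-1}\int_0^1D\,dz$. We therefore estimate it in space and time together.

\begin{lemma}\label{lem:press}
For $2<p\le6$ and $T<T^*$, with $C$ independent of $T$,
\[
\int_0^T\|\Pi\|_{L^p}^2\,dt\le C\|V_{in}\|_1^2+C\int_0^T\|\nabla V\|_0^2\bigl(1+\|V\|_{L^p}^2\bigr)dt .
\]
\end{lemma}

\begin{proof}
Put $f=\nu\partial_{zz}V-N(V,V)$. Take the divergence of the momentum equation, and then Fourier coefficients at $\kappa\in2\pi\mathbb Z^2\setminus\{0\}$:
\[
\dt\hat D+\beta|\kappa|^2\nu\hat D-|\kappa|^2\hat\Pi=i\kappa\cdot\hat f,\qquad \av{\hat D}=0 .
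\]
For $t>T$ we set $f=0$, and continue the solution of this linear system by
\[
\dt\hat D=-\beta|\kappa|^2\bigl(\nu\hat D-\av{\nu\hat D}\bigr),\qquad \hat\Pi=\beta\av{\nu\hat D}.
\]
This is an ordinary differential equation in $L^2(0,1)$. It preserves the constraint, and its solutions decay exponentially.

Let a tilde denote the transform $\int_0^\infty e^{-i\tau t}(\cdot)\,dt$ of the Fourier coefficient, for $\tau\in\mathbb R$. Multiply the transformed equation by
\[
\omega(z)=\frac{i\tau+\beta|\kappa|^2}{i\tau+\beta|\kappa|^2\nu(z)}
\]
and apply $\av{\cdot}$. The constraint eliminates $\tilde D$, and leaves
\[
-|\kappa|^2\av\omega\,\tilde\Pi=i\kappa\cdot\av{\omega\tilde f}+\av{(\omega-1)\hat D(0)} .
\]
Uniformly in $\tau$ and $\kappa$,
\[
\|\omega\|_{C^2[0,1]}\le C,\qquad |\omega-1|\le\frac{C|\kappa|^2}{|\tau|+|\kappa|^2},\qquad |\av\omega|\ge c .
\]
The last bound holds because the real and imaginary parts of $(i\tau+\beta|\kappa|^2\nu)^{-1}$ do not change sign with $z$, and their moduli are comparable to $|\kappa|^2/(\tau^2+|\kappa|^4)$ and $|\tau|/(\tau^2+|\kappa|^4)$.

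Next, $\rho_0f=F_0+\dz F_1$, where $F_0=-\dv(\rho_0V\otimes V)$ and $F_1=\dz V-\rho_0WV$. The field $F_1$ vanishes at $z=0,1$. Let $S_i(z)=\int_0^zF_i\,dz'$. Integrating by parts in $z$ at most twice gives
\[
|\av{\omega\tilde f}|\le C\sum_{i=0,1}\Bigl(|\tilde S_i(1)|+\int_0^1|\tilde S_i(z)|\,dz\Bigr).
\]
Also $\int_{\mathbb R}(|\tau|+|\kappa|^2)^{-2}d\tau=2|\kappa|^{-2}$. By Plancherel's theorem and Minkowski's inequality,
\[
\|\Pi\|_{L^2(0,T;H^{1-2/p})}\le C\|D(0)\|_0+C\sum_{i=0,1}\sup_z\|S_i(z)\|_{L^2(0,T;H^{-2/p})}.
\]
On $\T^2$ we have $H^{1-2/p}\subset L^p$ and $L^{2p/(p+2)}\subset H^{-2/p}$. By H\"older's inequality and the bound $\sup_z|W|_0\le C\|\nh V\|_0$,
\[
|S_i(z)|_{-2/p}\le C\int_0^1\|F_i\|_{L^{2p/(p+2)}(\T^2)}\,dz'\le C\|\nabla V\|_0\bigl(1+\|V\|_{L^p}\bigr).
\]
The lemma follows.
\end{proof}

\subsection*{The $L^p$ estimate: case (a)}

The next lemma is the periodic, strict form of a criterion of Cialdea and Maz'ya \cite{CM}. We include the short proof.

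\begin{lemma}\label{lem:diss}
Let $p>2$ and $\vartheta=1-2/p$, and suppose that $|\lambda|<(2\mu+\lambda)\sqrt{1-\vartheta^2}$. Then there is $c>0$ such that, for all $f\in H^2(\T^2;\mathbb R^2)$,
\[
\int_{\T^2}A_h(f,|f|^{p-2}f)\,dx\ge c\int_{\T^2}|f|^{p-2}|\nh f|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $U=|f|^{p/2-1}f$, so that $f=|U|^{-\vartheta}U$ and $|f|^{p-2}f=|U|^\vartheta U$. At a point where $U\ne0$, let $(U_{il})$ be the matrix of derivatives $\partial_lU_i$ in an orthonormal frame whose first vector is $U/|U|$. Then $\nh f$ is obtained from this matrix by multiplying the first row by $1-\vartheta$ and the whole by $|U|^{-\vartheta}$. The same holds for $\nh(|f|^{p-2}f)$, with $\vartheta$ replaced by $-\vartheta$. With $\tau_0=\lambda\mu/(2\mu+\lambda)$, we get
\begin{align*}
A_h(f,|f|^{p-2}f)-2\tau_0\det\nh U
={}&\beta\bigl((1-\vartheta^2)U_{11}^2+U_{22}^2\bigr)+2(\lambda-\tau_0)U_{11}U_{22}\\
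&+\mu\bigl((1-\vartheta^2)U_{12}^2+U_{21}^2\bigr)+2\tau_0U_{12}U_{21}.
\end{align*}
Since $(\lambda-\tau_0)/\beta=\tau_0/\mu=\lambda/(2\mu+\lambda)$, both binary forms on the right are positive definite. Where $U=0$, all terms vanish almost everywhere. Finally, $\int_{\T^2}\det\nh U\,dx=0$ and $|\nh U|^2\ge|f|^{p-2}|\nh f|^2$.
\end{proof}

Condition (a) is equivalent to $|\lambda|<\frac{2\sqrt2}{3}(2\mu+\lambda)$, which is the hypothesis of Lemma \ref{lem:diss} for $p=3$. Since the inequality is strict, the lemma also applies for some $p\in(3,4]$. Following \cite{CT,LT20}, we test the momentum equation with $|V|^{p-2}V$. The transport terms vanish, and the vertical viscosity has the good sign. Hence
\[
\frac1p\ddt\int_\Omega\rho_0|V|^p+c\int_\Omega|V|^{p-2}|\nh V|^2\le C\int_\Omega|\Pi||V|^{p-2}|\nh V| .
\]
The right side is at most $c\int_\Omega|V|^{p-2}|\nh V|^2+C\|\Pi\|_{L^p}^2\|V\|_{L^p}^{p-2}$. So $Y=(1+\int_\Omega\rho_0|V|^p)^{2/p}$ satisfies $Y'\le C\|\Pi\|_{L^p}^2$. By Lemma \ref{lem:press},
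\[
Y(T)\le C(M)+C\int_0^T\|\nabla V\|_0^2\,Y\,dt\qquad\text{for all }T<T^* .
\]
Gr\"onwall's inequality and \eqref{pe-energy} bound $Y$ in terms of $M$. Lemma \ref{lem:crit} now settles case (a).

\subsection*{Large $\lambda$: case (b)}

A large $\lambda$ makes the flow nearly two-dimensional at each height. Danchin and Mucha \cite{DM} used large bulk viscosity in a similar way for the compressible Navier--Stokes equations. Let $\lambda\ge1$ and $M_0=\|V_{in}\|_{H^1}$. In this subsection constants do not depend on $\lambda$. This is true of those in \eqref{Vz}, and of those in \eqref{pe-energy} when we take $\sigma=0$.

Suppose that $\int_0^T\|V\|_{1,1}^2dt\le B_1$. Since $\sup_z|\nh V|_0\le C\|V\|_{1,1}$, we have
\[
|S|\le C\|V\|_{1,1}\|\dz V\|_0\|\dz V\|_1 .
\]
By \eqref{Vz} and Gr\"onwall's inequality, $\sup_{t\le T}\|\dz V\|_0^2+\int_0^TA(\dz V,\dz V)\,dt\le C(M_0,B_1)$. Testing the momentum equation with $\Lambda^2V$ and using \eqref{N1} gives
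\[
\ddt\|\sqrt{\rho_0}V\|_1^2+c\bigl(\|V\|_{1,1}^2+\lambda\|D\|_1^2\bigr)\le C\bigl(\|V\|_{\frac12}+\|\dz V\|_{\frac12}\bigr)^4\|V\|_1^2 .
\]
Another application of Gr\"onwall's inequality yields
\begin{equation}\label{K1}
\sup_{t\le T}\|V\|_{H^1}^2+\int_0^T\bigl(\|V\|_{1,1}^2+\lambda\|D\|_{H^1}^2\bigr)dt\le K_1=K_1(M_0,B_1).
\end{equation}

The vorticity $Z=\partial_1V_2-\partial_2V_1$ satisfies
\[
\rho_0(\dt Z+V\cdot\nh Z+W\dz Z)-\mu\Delta_hZ-\partial_{zz}Z=-\rho_0\bigl(DZ+\partial_1W\dz V_2-\partial_2W\dz V_1\bigr).
\]
Test with $Z$, and use $\sup_z(|D|_0+|\nh W|_0)\le C\|D\|_{H^1}$ and $H^{1/2}(\T^2)\subset L^4$. This gives
\[
\ddt\|\sqrt{\rho_0}Z\|_0^2+c\|\nabla Z\|_0^2\le C\|D\|_{H^1}\|V\|_{\frac12,1}^2 .
\]
Now $\|V\|_{1,1}^2\le C(\|V\|_{0,1}^2+\|\nabla Z\|_0^2+\|\nabla D\|_0^2)$. By \eqref{pe-energy} and \eqref{K1},
\[
\int_0^T\|V\|_{1,1}^2\,dt\le C_1M_0^2+C\bigl(\lambda^{-1/2}K_1^{3/2}+\lambda^{-1}K_1\bigr).
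\]
Take $B_1=C_1M_0^2+2$, and choose $\lambda_*$ so that the last term is at most $1$ for $\lambda\ge\lambda_*$. The integral is then at most $B_1-1$. By continuity, \eqref{K1} holds for all $T<T^*$, and Lemma \ref{lem:crit} applies with $p=6$. This completes the proof of Theorem \ref{thm:pe}. \qed

\end{document}
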